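# A limiting absorption principle for Maxwell's equations in rough media with square-integrable contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an $L^p$–$L^q$ limiting absorption principle for Maxwell's equations in $\mathbb R^3$. It holds at every nonzero frequency for all Lipschitz isotropic media that differ from a constant medium by an $L^2$ function, with no decay assumption on derivatives. More generally, it holds under a scale-invariant Besov condition that allows discontinuous coefficients, and the impedance need not converge at infinity. The exponents are those of the vacuum. For bounded measurable anisotropic media we obtain the principle outside a discrete set of eigenvalues. The space $L^2$ cannot be replaced by $L^s$ for any $s>2$.

## 1. Introduction

### 1.1 Setting and known results

Consider the system
$$i\zeta\varepsilon E-\operatorname{curl}H=-J_e,\qquad i\zeta\mu H+\operatorname{curl}E=J_m\qquad\text{in }\mathbb R^3 .$$
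Throughout, $\varepsilon$ and $\mu$ are measurable Hermitian $3\times3$ matrix functions that are bounded and uniformly positive definite. The medium is *isotropic* if they are scalar. Put
$$u=(E,H),\quad f=(-iJ_e,iJ_m),\quad \gamma=\operatorname{diag}(\varepsilon,\mu),\quad Mu=(-i\operatorname{curl}H,\ i\operatorname{curl}E).$$
The system becomes $(M-\zeta\gamma)u=f$. The operators curl and div act separately on the two halves of a $\mathbb C^6$-valued field.

The operator $\gamma^{-1}M$, with domain $\{u\in L^2:Mu\in L^2\}$, is self-adjoint for the scalar product $\langle\gamma\,\cdot,\cdot\rangle$. Let $\mathcal E$ be the set of its nonzero eigenvalues. For $\zeta\notin\mathbb R$ let $\mathcal R(\zeta)=(M-\zeta\gamma)^{-1}$, extended by density when the data are not in $L^2$.

Let $I\subset\mathbb R\setminus\{0\}$ be open. We say that the *limiting absorption principle (LAP) holds on $I$ from $X$ to $Y$* if:

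- $\sup_{\zeta\in\mathcal K\setminus\mathbb R}\|\mathcal R(\zeta)\|_{X\to Y}<\infty$ for every compact $\mathcal K\subset(\mathbb C\setminus\mathbb R)\cup I$;
- for $f\in X$ and $\omega\in I$, $\mathcal R(\zeta)f$ converges in $Y$ as $\zeta\to\omega$ with $\pm\operatorname{Im}\zeta>0$.

The limits then solve $(M-\omega\gamma)u=f$ and depend continuously on $\omega$. We call $(p,q)$ *admissible* if
$$1\le p<\tfrac32,\qquad 3<q<\infty,\qquad \tfrac1p-\tfrac1q\ge\tfrac12 .$$
The letter $\tilde p$ denotes any exponent with $0\le\frac1{\tilde p}-\frac1q\le\frac13$.

To our knowledge, the best Lebesgue-space result for variable coefficients is due to Cossetti and Mandel [CM, Theorem 1]. They consider isotropic media such that, for some constants $\varepsilon_\infty,\mu_\infty>0$,

- **(A1)** $\varepsilon,\mu\in W^{1,\infty}$;
- **(A2)** $|\varepsilon\mu-\varepsilon_\infty\mu_\infty|+|\nabla(\varepsilon\mu)|+|\nabla\varepsilon|^2+|\nabla\mu|^2+|\nabla^2\varepsilon|+|\nabla^2\mu|\in L^{3/2}+L^2$;
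- **(A3)** $\varepsilon\mu-\varepsilon_\infty\mu_\infty$ and its gradient satisfy a further, $q$-dependent, integrability condition.

They prove the LAP on $\mathbb R\setminus\{0\}$ from divergence-free fields in $L^p\cap L^{\tilde p}$ to $L^q$. Their pairs $(p,q)$ are the admissible ones with $p>1$, $q<6$ and $\frac1p-\frac1q\le\frac23$.

For constant coefficients, Schippa [S] obtained the whole admissible range in isotropic and partially anisotropic media, and Mandel and Schippa [MS] treated fully anisotropic media. There are also results in weighted $L^2$ spaces under pointwise decay assumptions [PWW, P, DS]. These concern different norms and different classes of media.

### 1.2 New results

Our decay hypothesis is:

**(H1)** There are a constant $n>0$ and a real function $a\in L^\infty$ with $\nabla^2a\in L^2$ such that
$$\varepsilon-ne^{2a}I_3\in L^2,\qquad \mu-ne^{-2a}I_3\in L^2 .$$

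For constant $a$, this says that $\varepsilon-\varepsilon_\infty I_3$ and $\mu-\mu_\infty I_3$ are in $L^2$. Our regularity hypothesis is invariant under dilations:

**(H2)** $\displaystyle\int_{\mathbb R^3}\big(|\varepsilon(x+h)-\varepsilon(x)|^5+|\mu(x+h)-\mu(x)|^5\big)\,dx=o(|h|^3)$ as $h\to0$.

**Theorem 1.** *Let the medium be isotropic and satisfy (H1) and (H2). Then $\mathcal E=\emptyset$. For every admissible $(p,q)$, the LAP holds on $\mathbb R\setminus\{0\}$*

1. *from $L^p\cap L^q$ to $L^q$, with no divergence condition;*
2. *from divergence-free fields in $L^p\cap L^{\tilde p}$ to $L^q$.*

*If $\frac1p-\frac1q>\frac12$, the limits exist in operator norm.*

**Proposition 2.** *For isotropic media, (H1) and $\nabla\varepsilon,\nabla\mu\in L^3+L^\infty$ imply (H2). Moreover, (A1) and (A2) imply (H1) and (H2).*

Thus Theorem 1 contains the LAP of [CM]. It removes (A3), all derivative conditions on the $L^2$ perturbation, and the three extra restrictions on $(p,q)$. For example, it applies with $\mu=1$ to:

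- $\varepsilon=1+\frac12(1+|x|^2)^{-1}\sin|x|^3$, whose gradient does not decay;
- any compactly supported $C^\alpha$ perturbation of $1$ with $\alpha>3/5$;
- any compactly supported bounded $W^{1,3}$ perturbation of $1$, which may be discontinuous.

For Lipschitz coefficients and divergence-free $f\in L^p\cap L^q$, the solutions have curl and divergence in $L^q$. Hence they lie in $W^{1,q}$, as in [CM].

The next theorem assumes neither regularity nor isotropy in its first two parts.

**Theorem 3.** *Assume (H1), and put $I=\mathbb R\setminus(\mathcal E\cup\{0\})$.*

*(a) Each compact subset of $\mathbb R\setminus\{0\}$ contains finitely many eigenvalues, counted with multiplicity. The corresponding eigenfunctions satisfy $e^{m|x|}u\in L^2$ for all $m$. There is no singular continuous spectrum.*

*(b) For every admissible $(p,q)$, the LAP holds on $I$ from $L^p\cap L^2$ to $L^q+L^2$.*

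*(c) If $\varepsilon,\mu$ are real and in VMO, the LAP holds on $I$ in both settings of Theorem 1.*

*In (b) and (c), the limits exist in operator norm if $\frac1p-\frac1q>\frac12$.*

Here VMO means that the mean oscillation over balls of radius $r$ tends to zero as $r\to0$, uniformly in the centre. For anisotropic Hölder media, nontrivial compactly supported solutions can exist [D]. This is why an exceptional set appears.

**Theorem 4.** *There is a smooth isotropic medium with $\mu=1$ and $\varepsilon-1\in W^{k,s}$ for all $k\ge0$ and $s>2$, such that $1\in\mathcal E$. It satisfies (H2), and every resolvent bound of Theorem 1 fails near $\zeta=1$.*

So the exponent $2$ for the perturbation in (H1) is sharp.

Among $1\le p\le q<\infty$, admissibility is necessary already in vacuum. There, the jump of $\mathcal R$ across $\omega$ is the Fourier multiplier $2\pi i\,\delta(|\xi|-|\omega|)$ times a rank-two projection. Its trace is a multiple of the restriction–extension operator of the sphere, which maps $L^p$ to $L^q$ only for admissible pairs (see [JKL, §2]). We do not claim that (H2) is optimal.

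### 1.3 Method

A div–curl inequality bounds a solution by its mollification. This lets us apply constant-coefficient estimates without differentiating the perturbation. The Koch–Tataru Carleman estimate then gives superexponential decay. To show that such a solution vanishes, we rescale and apply Wolff's lemma to one scalar measure built from all six components. The LAP follows from a compactness argument in the tradition of Agmon and of Goldberg and Schlag [GS].

The Helmholtz reduction in §3 is a variant of the one in [CM]. For the scalar conductivity equation, local unique continuation below Lipschitz regularity was proved in [J] and [X]. The latter also divides the coefficient by a smooth approximation, as we do in §5.

## 2. Results used from the literature

Call $(p,q)$ *critical* if $3<q<6$ and $\frac1p-\frac1q=\frac12$. For $\pm\operatorname{Im}\zeta>0$, let $R_0(\zeta)=(-\Delta-\zeta^2)^{-1}$. Its kernel is $e^{\pm i\zeta|x|}/(4\pi|x|)$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

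**(T1)** [KRS; G, Theorem 6]. For critical $(p,q)$, $\|R_0(\zeta)\|_{L^p\to L^q}\le C|\zeta|^{-1/2}$.

It follows that strong limits $R_0(\omega\pm i0):L^p\to L^q$ exist for real $\omega\neq0$. For test functions this is dominated convergence, since $\langle x\rangle^{-1}\in L^q$, and the general case follows by density. For $G\in L^{4/3}$, the standard jump formula says that $\operatorname{Im}\langle R_0(\omega\pm i0)G,G\rangle$ is a nonzero multiple of $\int_{|\xi|=|\omega|}|\hat G|^2$.

**(T2)** [GS, Proposition 2.4]. Let $G\in L^p$ with $1\le p<4/3$, and suppose $\hat G=0$ on $|\xi|=|\omega|$. Then $\langle x\rangle^{\sigma-1/2}R_0(\omega\pm i0)G\in L^2$ for some $\sigma\in(0,\frac12)$.

**(T3)** [KT, Proposition 4]. Fix $\sigma\in(0,\frac12)$. Let $w(x)=e^{h(\log|x|)}$, where
$$h'(t)=\sigma+(\tau e^{t/2}-\sigma)\frac{\tau^2}{\tau^2+\eta e^t}.$$
If $v\in C_c^\infty(\{|x|>1\})$ and $(\Delta+1)v=g_1+g_2$, then, uniformly for large $\tau$ and small $\eta>0$,
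$$\|wv\|_4\le C\big(\|w|x|^{1/2}g_1\|_2+\|wg_2\|_{4/3}\big).$$
The estimate in [KT] is stronger. This form follows from $\ell^2W^{1/4,4}\subset L^4$, from $L^{4/3}\subset\ell^2W^{-1/4,4/3}$, and from the bound $\rho\ge\sigma^{1/4}|x|^{-1/2}$ for their auxiliary weight $\rho$.

**(T4)** [W, Lemma 1]. Let $\nu\ne0$ be a finite positive measure on $\mathbb R^3$ with $R^{-1}\log\nu(\{|x|\ge R\})\to-\infty$. Let $\mathcal C$ be a closed ball. Then there are points $k_j\in\mathcal C$ and disjoint convex sets $\Omega_j$ such that
$$\int_{\Omega_j}e^{k_j\cdot x}d\nu\ge\frac12\int e^{k_j\cdot x}d\nu,\qquad \sum_j|\Omega_j|^{-1}\ge c|\mathcal C|,$$
where $c>0$ is absolute.

**(T5)** [DF]. Let $\varepsilon$ be real, symmetric, bounded, uniformly elliptic and in VMO. Let $2\le r<\infty$, and let $B'\Subset B$ be concentric balls. If $\phi\in H^1(B)$ solves $\operatorname{div}(\varepsilon\nabla\phi)=\operatorname{div}F$ with $F\in L^r(B)$, then
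$$\|\nabla\phi\|_{L^r(B')}\le C\big(\|\nabla\phi\|_{L^2(B)}+\|F\|_{L^r(B)}\big).$$
The constant depends only on $r$, the radii, the ellipticity bounds and the VMO modulus.

## 3. Reduction and a div–curl lemma

Fix a radial $\varphi\in C_c^\infty(B_1(0))$ with $\varphi\ge0$ and $\int\varphi=1$. For $0<\delta\le1$, let $S_\delta$ be convolution with $\delta^{-3}\varphi(\cdot/\delta)$. Write
$$g^\circ(x)=\|g\|_{L^2(B_1(x))}.$$
For $r\ge2$ we have $\|g^\circ\|_r\lesssim\min(\|g\|_2,\|g\|_r)$.

Assume (H1). Replacing $(\varepsilon,\mu,\zeta)$ by $(\varepsilon/n,\mu/n,n\zeta)$, we take $n=1$. Since $\varphi$ is even, Taylor's formula gives $a-S_1a\in L^2$. We may therefore replace $a$ by $S_1a$ and assume that all derivatives of $a$ are bounded. The Gagliardo–Nirenberg inequality $\|\nabla a\|_4^2\lesssim\|a\|_\infty\|\nabla^2a\|_2$ gives $\nabla a\in L^4$.

Put $T=\operatorname{diag}(e^aI_3,e^{-a}I_3)$ and
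$$P_\zeta=T^{-1}(M-\zeta\gamma)T^{-1}=M_a-\zeta A .$$
Here $A=T^{-1}\gamma T^{-1}=I_6+Z$ with $Z\in L^2\cap L^\infty$. With $\nabla_\pm=\nabla\pm\nabla a$,
$$M_a(E,H)=(-i\nabla_+\times H,\ i\nabla_-\times E).$$
Thus $M_a=M+\Gamma$, where the matrix $\Gamma$ is linear in $\nabla a$. Define also
$$\mathcal G(E,H)=\big(-\nabla_-(\nabla_+\cdot E),\ -\nabla_+(\nabla_-\cdot H)\big).$$
Then $\mathcal GM_a=0$. From $[\partial_j+\partial_ja,\ \partial_i-\partial_ia]=-2\partial_i\partial_ja$ we get
$$M_a^2+\mathcal G=-\Delta+W,\qquad W=\operatorname{diag}(W_+,W_-),\qquad W_\pm=|\nabla a|^2I_3\pm(\Delta a\,I_3-2\nabla^2a).$$
In particular $W\in L^2\cap L^\infty$.

For $\zeta\neq0$ let $Q_\zeta=M_a+\zeta-\zeta^{-1}\mathcal G$. This is a second-order operator whose coefficients have bounded derivatives of all orders. It satisfies $Q_\zeta(M_a-\zeta)=-\Delta+W-\zeta^2$. Hence, if $u,f\in L^2_{\rm loc}$ and $P_\zeta u=f$, then in distributions
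$$(-\Delta-\zeta^2)u=Q_\zeta f+\zeta Q_\zeta(Zu)-Wu. \tag{1}$$

The two halves of $D=Au+f/\zeta=\zeta^{-1}M_au$ are annihilated by $\nabla_+\cdot$ and $\nabla_-\cdot$, respectively. Therefore
$$C_0^{-1}\le A\le C_0,\qquad |D-Au|\le C_0|f|,\qquad |\operatorname{curl}u|+|\operatorname{div}D|\le C_0(|u|+|f|), \tag{2}$$
with $C_0$ uniform for $\zeta$ in compact subsets of $\mathbb C\setminus\{0\}$.

**Lemma 5.** *Let $A$ be any measurable Hermitian matrix function, and let $u,D,f\in L^2_{\rm loc}$ satisfy (2).*

*(a) There are $\Lambda$ and $C$, depending only on $C_0$, such that $\|u\|_2\le C\|f\|_2$ whenever $u,f\in L^2$ and $\hat u=0$ on $|\xi|\le\Lambda$.*

*(b) Let $2\le r<\infty$ and $\ell\ge0$. There are $\delta$ and $C$, depending only on $C_0,r,\ell$, such that*
$$\|wu^\circ\|_r\le C\big(\|wS_\delta u\|_r+\|wf^\circ\|_r\big)$$
*whenever $w>0$, $|\nabla\log w|\le\ell$ and $wu^\circ\in L^r$.*

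*Proof.* For $X,Y\in\mathbb C^3$, splitting $Y$ into parts parallel and orthogonal to $\xi$ gives
$$|\xi|\,|X\cdot\bar Y|\le|\xi\cdot X|\,|Y|+|X|\,|\xi\times Y|. \tag{3}$$

(a) By Plancherel's theorem, (2) and (3), $|\langle D,u\rangle|\lesssim\Lambda^{-1}(\|u\|_2+\|f\|_2)^2$. Also $\|u\|_2^2\lesssim|\langle D,u\rangle|+\|f\|_2\|u\|_2$. Take $\Lambda$ large.

(b) Fix $x$. Let $\chi\in C_c^\infty(B_2(x))$ be a translate of a fixed real cutoff, equal to $1$ on $B_1(x)$. Put $N=\|u\|_{L^2(B_3(x))}+\|f\|_{L^2(B_3(x))}$ and write
$$\langle\chi D,\chi u\rangle=\langle\chi D,\chi S_\delta u\rangle+\langle\chi D,[S_\delta,\chi]u\rangle+\langle\chi D,(1-S_\delta)(\chi u)\rangle .$$
The second term is $O(\delta N^2)$ because $\chi$ is Lipschitz. The symbol of $1-S_\delta$ is $O(\delta|\xi|)$, so the third term is $O(\delta N^2)$ by (2) and (3). Consequently
$$\|\chi u\|_2^2\lesssim(\|\chi u\|_2+\|\chi f\|_2)\|\chi S_\delta u\|_2+\|\chi f\|_2\|\chi u\|_2+\delta N^2 .$$
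This yields, with $C$ depending only on $C_0$,
$$u^\circ(x)^2\le C\int_{B_3(x)}\big(|S_\delta u|^2+|f|^2+\delta|u|^2\big).$$
Multiply by $w(x)^2$ and take the $L^{r/2}$ norm. The weight varies by a bounded factor on balls of fixed radius, and $B_3(0)$ is covered by finitely many unit balls. Hence
$$\|wu^\circ\|_r^2\le C(C_0,r,\ell)\big(\|wS_\delta u\|_r^2+\|wf^\circ\|_r^2+\delta\|wu^\circ\|_r^2\big).$$
Choose $\delta$ small. ∎

## 4. Superexponential decay

**Proposition 6.** *Assume (H1). Let $\omega\in\mathbb R\setminus\{0\}$, $P_\omega u=0$, and $\langle x\rangle^{\sigma-1/2}u\in L^2$ for some $\sigma\in(0,\frac12)$. Then for every $m>0$,*
$$\|e^{m|x|}u\|_2\le C_{m,\sigma}\|\langle x\rangle^{-1/2}u\|_2 ,$$
*locally uniformly in $\omega\ne0$.*

*Proof.* Rescale so that $|\omega|=1$. For frequencies in a compact subset of $\mathbb R\setminus\{0\}$, the rescaled coefficients obey uniform bounds, and the $L^2$ tails of $V=|Z|+|W|$ are uniformly small.

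Fix $\ell\ge1$. Constants below may depend on $\ell$ and $\sigma$, but not on $R$, $R'$ or $\eta$. For large $R$, take the weight $w$ of (T3) with $\tau=\ell\sqrt R$ and $h(\log R)=0$. Continue it as a constant on $|x|\le R/4$. Since $0<h'(t)\le\tau e^{t/2}$ for $t\geq 0$, we have $|\nabla\log w|\le2\ell$.

For $R'>R+1$, choose a smooth cutoff $\chi$ supported in $R\le|x|\le2R'$, equal to $1$ on $R+1\le|x|\le R'$, with
$$|\nabla\chi|\lesssim 1_{\{R\le|x|\le R+1\}}+(R')^{-1}1_{\{R'\le|x|\le2R'\}}.$$
Put $U=\chi u$ and $f=P_\omega U$. Then $|f|\lesssim|\nabla\chi||u|$.

Take $\delta$ from Lemma 5(b) with $r=4$, and set $v=S_\delta U\in C_c^\infty$. Apply $S_\delta$ to equation (1) for $U$, moving the derivatives onto the mollifier. This gives
$$(\Delta+1)v=g_1+g_2,\qquad |g_1|\lesssim f^\circ,\qquad |g_2|\lesssim(V1_{\{|x|\ge R\}})^\circ\,U^\circ .$$
By Lemma 5(b), (T3) and Hölder's inequality,
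$$\|wU^\circ\|_4\lesssim\|wv\|_4+\|wf\|_2\lesssim\|V\|_{L^2(|x|\ge R)}\|wU^\circ\|_4+\|w|x|^{1/2}f\|_2 .$$
The left side is finite because $U$ has compact support. For $R\ge R_*(\ell,\sigma)$ we absorb the first term on the right.

For fixed $R$ and $\eta>0$, we have $w=O(|x|^\sigma)$ at infinity. So the outer annulus contributes $O(\||x|^{\sigma-1/2}u\|_{L^2(|x|\ge R')})$ to the last term, and this tends to zero as $R'\to\infty$. On the inner annulus, $w\le e^{2\ell}$.

Next let $\eta\to0$. On $|x|\ge3R$ the weight tends to $e^{2\tau(\sqrt{|x|}-\sqrt R)}\ge e^{\ell R}$. Fatou's lemma gives
$$\|u^\circ\|_{L^4(|x|\ge3R)}\lesssim Re^{-\ell R}\|\langle x\rangle^{-1/2}u\|_2 .$$
By Hölder's inequality,
$$\|u\|_{L^2(4R\le|x|\le8R)}\lesssim R^2e^{-\ell R}\|\langle x\rangle^{-1/2}u\|_2\qquad(R\ge R_*).$$
Take $\ell=8m+1$ and sum over dyadic $R$. ∎

In particular, eigenfunctions with nonzero eigenvalue decay superexponentially.

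To prove the finiteness assertion of Theorem 3(a), suppose that $P_{\omega_j}u_j=0$, where $\omega_j\to\omega\ne0$ and the $u_j$ are orthonormal for $\langle A\cdot,\cdot\rangle$. Then $u_j\rightharpoonup0$, and $e^{|x|}u_j$ is bounded in $L^2$. For fixed $\delta$, dominated convergence gives $S_\delta u_j\to0$ in $L^2$. Lemma 5(b), with $w=1$ and $r=2$, now gives $\|u_j\|_2\to0$, a contradiction.

## 5. Absence of eigenvalues in isotropic media

We need a Carleman estimate with linear weights. For $\kappa=0$ it follows from the results of Jeong, Kwon and Lee [JKL, §3]. We give a direct proof.

**Lemma 7.** *Let $k\in\mathbb R^3$ with $1\le|k|\le2$, and let $\kappa\in[-1,1]$. If $e^{k\cdot x}v$ is a Schwartz function, then, with an absolute constant,*
$$\|e^{k\cdot x}v\|_{10/3}\le C\|e^{k\cdot x}(\Delta+\kappa^2)v\|_{10/7}.$$

*Proof.* Rotate so that $k\cdot x=\lambda s$, where $x=(x',s)$ and $\lambda\in[1,2]$. Put $\phi=e^{\lambda s}v$ and $g=e^{\lambda s}(\Delta+\kappa^2)v$. Take the Fourier transform in $x'$, and set $\rho=|\xi'|$, $z=\sqrt{\rho^2-\kappa^2}$ and $b=\operatorname{Re}z\ge0$. Then
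$$(\partial_s-\lambda-z)(\partial_s-\lambda+z)\hat\phi=\hat g .$$
If $\operatorname{Re}c\neq0$, the inverse of $\partial_s-c$ is convolution with a kernel bounded by $e^{-|\operatorname{Re}c||s|}$. So for $b\ne\lambda$ we have $\hat\phi=m(\cdot,\rho)*_s\hat g$, where
$$|m(s,\rho)|\le\int e^{-(\lambda+b)|s'|}e^{-|\lambda-b||s-s'|}\,ds'\le\frac4{\lambda+b}\,e^{-|\lambda-b||s|/2}.$$

Let $T_s$ be the Fourier multiplier on $\mathbb R^2$ with symbol $m(s,|\xi'|)$. Then $\|T_s\|_{2\to2}\le4$. Polar coordinates and the Stein–Tomas theorem for circles give
$$\|T_s\|_{6/5\to6}\lesssim\int_0^\infty|m(s,\rho)|\rho^{1/3}d\rho\lesssim\int_0^\infty e^{-|\lambda-b(\rho)||s|/2}d\rho\lesssim|s|^{-1}.$$
Here we used $\rho^{1/3}\le\lambda+b$. We also used that $b=0$ for $\rho\le|\kappa|$ and that $db/d\rho\ge1$ for $\rho>|\kappa|$.

Interpolation gives $\|T_s\|_{10/7\to10/3}\lesssim|s|^{-3/5}$. Since $\phi(\cdot,s)=\int T_{s-s'}g(\cdot,s')\,ds'$, the one-dimensional Hardy–Littlewood–Sobolev inequality finishes the proof. ∎

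**Proposition 8.** *For an isotropic medium satisfying (H1) and (H2), $\mathcal E=\emptyset$.*

*Proof.* Suppose that $Mu=\omega\gamma u$ with $\omega\ne0$ and $0\ne u\in L^2$. By Proposition 6, $e^{m|x|}u\in L^2$ for all $m$. By (H1) with $n=1$, we have $\varepsilon\mu-1\in L^2\cap L^\infty\subset L^5$.

*Step 1: rescaling.* For small $t>0$, replace $u,\varepsilon,\mu$ by $u(tx),\varepsilon(tx),\mu(tx)$. The frequency becomes $\kappa=t\omega\in[-1,1]$. All constants below are independent of $t$.

For the rescaled coefficients, put $\varepsilon_1=S_1\varepsilon$, $\mu_1=S_1\mu$ and
$$V=|\varepsilon-\varepsilon_1|+|\nabla\varepsilon_1|+|\mu-\mu_1|+|\nabla\mu_1|+|\kappa|\,|\varepsilon\mu-1| .$$
Then $V\lesssim1$. Since $\int\nabla\varphi=0$, Minkowski's inequality gives
$$\|\varepsilon-\varepsilon_1\|_5+\|\nabla\varepsilon_1\|_5\lesssim\sup_{|h|\le1}\|\varepsilon(\cdot+h)-\varepsilon\|_5 .$$
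In the original variables, the right side is $t^{-3/5}\sup_{|h|\le t}\|\varepsilon(\cdot+h)-\varepsilon\|_5$. This tends to zero by (H2), and the same holds for $\mu$. The last term of $V$ has $L^5$ norm $O(t^{2/5})$. Thus
$$\|V\|_5\to0\qquad(t\to0). \tag{4}$$

*Step 2: a scalar inequality.* Set
$$U=(\varepsilon_1^{1/2}E,\ \mu_1^{1/2}H),\qquad \tilde A=\operatorname{diag}\big(\tfrac{\varepsilon}{\varepsilon_1}I_3,\tfrac{\mu}{\mu_1}I_3\big),\qquad D=\tilde AU=(\varepsilon_1^{-1/2}\varepsilon E,\ \mu_1^{-1/2}\mu H).$$
Write $U=(U_1,U_2)$ and $D=(D_1,D_2)$. The equations $i\operatorname{curl}E=\kappa\mu H$ and $\operatorname{div}(\varepsilon E)=0$ give
$$i\operatorname{curl}U_1=\tfrac i2\nabla\log\varepsilon_1\times U_1+\kappa\,\varepsilon_1^{1/2}\mu\,\mu_1^{-1/2}U_2,\qquad \operatorname{div}D_1=-\tfrac12\nabla\log\varepsilon_1\cdot D_1 .$$
Analogous identities hold for $U_2$ and $D_2$. Hence
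$$|(M-\kappa)U|+|\operatorname{div}D|+|D-U|\lesssim V|U| .$$
In particular, $\tilde A,U,D$ satisfy (2) with $f=0$.

Since $M^2=-\Delta+\nabla\operatorname{div}$,
$$(-\Delta-\kappa^2)U=(M+\kappa)(M-\kappa)U-\nabla\operatorname{div}D+\nabla\operatorname{div}(D-U).$$
Take $\delta$ from Lemma 5(b) with $r=10/3$ and $\ell=2$. Mollifying the last identity gives $|(\Delta+\kappa^2)S_\delta U|\lesssim V^\circ U^\circ$. By superexponential decay, Lemmas 5(b) and 7 both apply. They yield
$$\|e^{k\cdot x}U^\circ\|_{10/3}\lesssim\|e^{k\cdot x}V^\circ U^\circ\|_{10/7}\qquad(1\le|k|\le2). \tag{5}$$

*Step 3: Wolff's lemma.* The measure $d\nu=(V^\circ U^\circ)^{10/7}dx$ decays superexponentially, and it is nonzero by (5). Apply (T4) with a fixed ball $\mathcal C\subset\{\frac{10}7\le|k|\le\frac{20}7\}$, and put $k_j'=\frac7{10}k_j$. Hölder's inequality and (5) give
$$\begin{aligned}
\|e^{k_j'\cdot x}V^\circ U^\circ\|_{10/7}&\le2\,\|e^{k_j'\cdot x}V^\circ U^\circ\|_{L^{10/7}(\Omega_j)}\\
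&\le2\,|\Omega_j|^{1/5}\|V^\circ\|_{L^5(\Omega_j)}\|e^{k_j'\cdot x}U^\circ\|_{10/3}\\
&\lesssim|\Omega_j|^{1/5}\|V^\circ\|_{L^5(\Omega_j)}\|e^{k_j'\cdot x}V^\circ U^\circ\|_{10/7}.
\end{aligned}$$
Therefore $|\Omega_j|^{-1}\lesssim\int_{\Omega_j}(V^\circ)^5$. Summing over the disjoint sets $\Omega_j$ gives $1\lesssim\|V^\circ\|_5^5\lesssim\|V\|_5^5$. This contradicts (4). ∎

## 6. Proof of Theorem 3(a) and (b)

Write $X_p=L^p\cap L^2$ and $Y_q=L^q+L^2$. For $2<q<\infty$, the space $Y_q$ is reflexive, with dual $X_{q'}$. If $p\le p_0\le2\le q_0\le q$, then $X_p\subset X_{p_0}$ and $Y_{q_0}\subset Y_q$.

For admissible $(p,q)$, the interval $[\frac1q,\frac1p-\frac12]$ meets $(\frac16,\frac13)$. So it suffices to prove the bounds and strong convergence for critical pairs. Multiplication by $T^{\pm1}$ is bounded on all these spaces, so we may work with $R(\zeta)=P_\zeta^{-1}$. Note that $R(\zeta)^*=R(\bar\zeta)$.

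By §4, $I$ is open. Fix a compact $\mathcal K\subset(\mathbb C\setminus\mathbb R)\cup I$ that is symmetric under conjugation.

### Step 1: an estimate with compact errors

Take $\Lambda$ from Lemma 5(a). Let $\Pi$ be a Fourier multiplier with real symbol $\theta\in C_c^\infty$, where $\theta=1$ on $|\xi|\le\Lambda$. Define
$$K_\zeta u=\Pi\big(\zeta Q_\zeta(Zu)-Wu\big),\qquad N_\zeta=[P_\zeta,\Pi]=[\Gamma-\zeta Z,\Pi].$$
Both are polynomials in $\zeta$. We claim that their coefficients are compact operators $Y_q\to L^p$ and $Y_q\to L^2$, respectively.

The coefficients of $K_\zeta$ are finite sums of operators $u\mapsto\psi*(bu)$, with $\psi$ Schwartz and $b\in L^2\cap L^\infty$. Since $bu\in L^p+L^1$, such an operator has norm $O(\|b\|_2)$. We may therefore assume that $b$ has compact support. If $u_j\rightharpoonup0$, then $\psi*(bu_j)\to0$ pointwise, dominated by $C\langle x\rangle^{-4}$. This proves compactness.

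For $N_\zeta$, let $\psi$ be the kernel of $\Pi$ and let $b\in\{\Gamma,Z\}$. Since $\nabla\Gamma,Z\in L^2$, we have $\|b-b(\cdot-y)\|_2\lesssim\langle y\rangle$. So the function
$$\beta(x)=\Big(\int|\psi(y)|\,|b(x)-b(x-y)|^2dy\Big)^{1/2}$$
belongs to $L^2$. The Cauchy–Schwarz inequality gives $|[b,\Pi]u(x)|\lesssim\beta(x)\|u\|_{Y_q}$. Compactness again follows by dominated convergence.

Now let $\zeta\in\mathcal K\setminus\mathbb R$, $f\in X_p$ and $u=R(\zeta)f$. By (1) and the definition of $N_\zeta$,
$$\Pi u=R_0(\zeta)G,\qquad G=\Pi Q_\zeta f+K_\zeta u, \tag{6}$$
$$P_\zeta(1-\Pi)u=(1-\Pi)f-N_\zeta u. \tag{7}$$
The operator $\Pi Q_\zeta$ is bounded on every $L^r$. So (T1) and Lemma 5(a) give
$$\|u\|_{Y_q}\le\|\Pi u\|_q+\|(1-\Pi)u\|_2\lesssim\|f\|_{X_p}+\|K_\zeta u\|_p+\|N_\zeta u\|_2 . \tag{8}$$

### Step 2: the uniform bound

Suppose that the bound fails. Then there are $u_j=R(\zeta_j)f_j$ with $\|u_j\|_{Y_q}=1$ and $f_j\to0$ in $X_p$. Passing to a subsequence, we may assume that $\zeta_j\to\omega\in\mathcal K$ within one half-plane and that $u_j\rightharpoonup u$ in $Y_q$. Then $P_\omega u=0$. By (8) and compactness, $u\ne0$.

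Self-adjointness of $M_a$ gives
$$|\operatorname{Im}\zeta_j|\,\|u_j\|_2^2\lesssim|\langle f_j,u_j\rangle| . \tag{9}$$
If $\omega\notin\mathbb R$, this forces $u_j\to0$ in $L^2$, which is impossible. Hence $\omega\in I$.

*The case $3<q<4$.* Here $p<\frac43<q'<2$. So $X_p\subset X_{q'}$, and the right side of (9) tends to zero.

The functions $G_j$ in (6) converge to $G=K_\omega u$ in $L^p$. Their Fourier supports lie in a fixed ball, so they also converge in $L^{4/3}$. Thus $\Pi u=R_0(\omega\pm i0)G$, and
$$|\operatorname{Im}\langle R_0(\omega\pm i0)G,G\rangle|=\lim_j|\operatorname{Im}(\zeta_j^2)|\,\|\Pi u_j\|_2^2=0 .$$
Hence $\hat G=0$ on $|\xi|=|\omega|$. By (T2), $\langle x\rangle^{\sigma-1/2}\Pi u\in L^2$. By (8), $(1-\Pi)u\in L^2$. Proposition 6 now gives $u\in L^2$. So $\omega\in\mathcal E$, a contradiction.

*The case $4<q<6$.* The pair $(q',p')$ is critical, with $3<p'<4$. The bound follows from the first case by duality.

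*The case $q=4$.* We have $X_{4/3}\subset X_{10/7}$. The bound for the pair $(\frac{10}7,5)$ gives $u_j\to0$ in $Y_5$, contradicting $u\ne0$.

### Step 3: weak convergence

Let $\zeta,\zeta'\to\omega\in I$ in the same half-plane, and let $f,g\in C_c^\infty$. Put $u=R(\zeta)f$ and $u'=R(\overline{\zeta'})g$. Both are bounded in $Y_4$. The resolvent identity reads
$$\langle(R(\zeta)-R(\zeta'))f,g\rangle=(\zeta-\zeta')\langle Au,u'\rangle. \tag{10}$$

Since $Z\in L^2\cap L^\infty$, we have $\langle Zu,u'\rangle=O(1)$. Estimate (8), used with a symbol $\theta$ supported in $|\xi|\le2\Lambda$, bounds $\hat u$ and $\hat u'$ in $L^2(|\xi|\ge2\Lambda)$.

Now choose instead a symbol with $\theta=1$ on $|\xi|\le2\Lambda$. Then $\langle Au,u'\rangle=\langle\Pi u,\Pi u'\rangle+O(1)$. Let $G,G'$ be associated with $u,u'$ by (6). The free resolvent identity shows that (10) equals
$$\frac1{\zeta+\zeta'}\big\langle(R_0(\zeta)-R_0(\zeta'))G,G'\big\rangle+O(|\zeta-\zeta'|).$$
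Here $G$ stays in a compact subset of $L^{4/3}$, and $G'$ is bounded in $L^{4/3}$. By the strong convergence in (T1), the expression tends to zero.

By density and Step 2, $R(\zeta)f$ therefore converges weakly in $Y_q$, for every critical pair and every $f\in X_p$.

### Step 4: strong convergence

By compactness, $K_\zeta R(\zeta)f$ converges in $L^p$, and $N_\zeta R(\zeta)f$ converges in $L^2$. By (6) and (T1), $\Pi R(\zeta)f$ converges in $L^q$. By (7), (8) and Lemma 5(a),
$$\|(1-\Pi)(R(\zeta)-R(\zeta'))f\|_2\lesssim\|N_\zeta R(\zeta)f-N_{\zeta'}R(\zeta')f\|_2+|\zeta-\zeta'|\,\|f\|_{X_p}. \tag{11}$$
Hence $R(\zeta)f$ converges in $Y_q$.

### Step 5: norm convergence

Let $(p,q)$ be admissible with $\frac1p-\frac1q>\frac12$. Choose a critical pair with $p<p_0$ and $q_0<q$, and apply the previous steps to $(p_0,q_0)$ and its dual pair.

A bounded, strongly convergent family of operators converges uniformly on compact sets. The adjoints $R(\zeta)^*$ converge strongly, so $K_\zeta R(\zeta)$ and $N_\zeta R(\zeta)$ converge in norm to compact operators. It follows that $R_0(\zeta)K_\zeta R(\zeta)$ converges in norm. By (11), so does $(1-\Pi)R(\zeta)$.

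By (6), only $R_0(\zeta)\Pi Q_\zeta$ remains. For $\zeta,\zeta'$ in the same half-plane, the explicit kernel gives
$$\|R_0(\zeta)-R_0(\zeta')\|_{1\to\infty}\le|\zeta-\zeta'|/(4\pi).$$
Interpolating with (T1), we see that $R_0(\zeta)$ converges in norm from $L^{p_1}$ to $L^{q_1}$, for some $p_1\in(p,p_0)$ and $q_1\in(q_0,q)$. Since $X_p\subset L^{p_1}$ and $L^{q_1}\subset Y_q$, part (b) is proved.

Finally, for $g\in C_c^\infty$ the function
$$\langle\gamma(\gamma^{-1}M-\zeta)^{-1}g,g\rangle=\langle\mathcal R(\zeta)\gamma g,\gamma g\rangle$$
is locally bounded up to $I$. By Stone's formula, the spectral measure of $g$ is absolutely continuous on $I$. Such $g$ are dense and $\mathbb R\setminus I$ is countable, so there is no singular continuous spectrum. Together with §4, this proves (a). ∎

## 7. Proofs of Theorem 3(c), Theorem 1 and Proposition 2

**Proof of Theorem 3(c).** Suppose that $(M-\zeta\gamma)u=f=(f_1,f_2)$, with $u\in L^2_{\rm loc}$ and $f\in L^q$. We claim that, locally uniformly in $\zeta\ne0$,
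$$\|u\|_{L^q(B_1(x))}\lesssim\|u\|_{L^2(B_3(x))}+\|f\|_{L^q(B_3(x))}. \tag{12}$$

Assume that $u\in L^r$ on a ball, and let $2\le r\le r_1\le q$ with $\frac1r-\frac1{r_1}\le\frac13$. Let $\chi$ be a cutoff supported in that ball. Write
$$\chi E=F+\nabla\phi,\qquad F=\operatorname{curl}(-\Delta)^{-1}\operatorname{curl}(\chi E).$$
The equation gives $\operatorname{curl}(\chi E)\in L^r$, so $F\in L^{r_1}_{\rm loc}$ by fractional integration. On a ball where $\chi=1$,
$$\operatorname{div}(\varepsilon\nabla\phi)=-\operatorname{div}(\varepsilon F+f_1/\zeta).$$
By (T5), $E\in L^{r_1}$ on a smaller ball, with the corresponding estimate. The same argument applies to $H$. The two steps $2\to\min(6,q)\to q$ prove (12).

Taking the $L^q$ norm of (12) in $x$ gives
$$\|u\|_q\lesssim\|u\|_{Y_q}+\|f\|_q . \tag{13}$$
Since $L^p\cap L^q\subset X_p$, part (b) yields the uniform bound from $L^p\cap L^q$ to $L^q$. The difference $(\mathcal R(\zeta)-\mathcal R(\zeta'))f$ solves the equation at $\zeta$ with right side $(\zeta-\zeta')\gamma\mathcal R(\zeta')f$. Applying (13) to it transfers both convergence statements of (b) to $L^q$.

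Now let $f\in L^p\cap L^{\tilde p}$ be divergence-free, and put $g=(1-\Delta)^{-1}f$. Then $f=M^2g+g$. The kernels of $(1-\Delta)^{-1}$ and $\nabla(1-\Delta)^{-1}$ are integrable. Also $1<\tilde p<\infty$ and $W^{1,\tilde p}\subset L^q$. Therefore
$$\|g\|_{L^p\cap L^q}+\|Mg\|_{L^p\cap L^q}\lesssim\|f\|_p+\|f\|_{\tilde p}.$$
If in addition $f\in L^2$, then
$$\mathcal R(\zeta)f=Mg+\mathcal R(\zeta)(g+\zeta\gamma Mg).$$
Such $f$ are dense by mollification. So this formula reduces the second setting to the first. ∎

**Proof of Theorem 1.** For every ball $B$ of radius $r$,
$$\frac1{|B|^2}\int_B\int_B|\varepsilon(x)-\varepsilon(y)|^5\,dx\,dy\lesssim r^{-3}\sup_{|h|\le2r}\|\varepsilon(\cdot+h)-\varepsilon\|_5^5 ,$$
and likewise for $\mu$. Thus (H2) implies $\varepsilon,\mu\in\mathrm{VMO}$. Combine Proposition 8 with Theorem 3(c). ∎

**Proof of Proposition 2.** Assume (H1), normalized as in §3, and $\nabla\varepsilon\in L^3+L^\infty$. Write $d_hb=b(\cdot+h)-b$. Since $\nabla e^{2a}\in L^5$, we have $\|d_he^{2a}\|_5^5=O(|h|^5)$.

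The function $b=\varepsilon-e^{2a}$ lies in $L^2\cap L^\infty$, and $|\nabla b|\le C+g$ with $0\le g\in L^3$. Hence $|d_hb|\le|h|(C+g_h)$, where $g_h=\int_0^1g(\cdot+sh)\,ds$ tends to $g$ in $L^3$. Therefore
$$|h|^{-3}\|d_hb\|_5^5\le4\int(C^3+g_h^3)\,|d_hb|^2\longrightarrow0,$$
because $d_hb$ is uniformly bounded and tends to zero in $L^2$. The same argument applies to $\mu$. This proves (H2).

Now assume (A1) and (A2). Put $n=\sqrt{\varepsilon_\infty\mu_\infty}$, $a_0=\frac12\log(\varepsilon/n)$ and $a=S_1a_0$. Then $\nabla^2a_0\in L^{3/2}+L^2$, so $\nabla^2a\in L^2$ by Young's inequality. Taylor's formula gives
$$a_0-a\in(L^{3/2}+L^2)\cap L^\infty\subset L^2 .$$
Hence $\varepsilon-ne^{2a}\in L^2$. By the same inclusion, $\varepsilon\mu-n^2\in L^2$. Thus
$$\mu-ne^{-2a}=\frac{\varepsilon\mu-n^2}{\varepsilon}+n(e^{-2a_0}-e^{-2a})\in L^2 .$$
This is (H1). Condition (H2) follows from the first part. ∎

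## 8. Proof of Theorem 4

We adapt the scalar example of Ionescu and Jerison [IJ], in the form given by Frank and Simon [FS], to an azimuthal electric field. For $N\ge1$ put
$$\rho^2=x_1^2+x_2^2,\qquad g(x_3)=2x_3-\sin2x_3,\qquad m=N^2+g^2+\rho^4,$$
$$\psi=m^{-2},\qquad v=\psi\sin x_3,\qquad E=v\,(-x_2,x_1,0).$$
Then $\operatorname{div}E=0$ and $\Delta E=(Lv)(-x_2,x_1,0)$, where $L=\partial_3^2+\partial_\rho^2+3\rho^{-1}\partial_\rho$. Since $g'=4\sin^2x_3$,
$$(L+1)v=\sin x_3\,L\psi+2\cos x_3\,\partial_3\psi=\Big(\frac{L\psi}{\psi}-\frac{16g\sin2x_3}{m}\Big)v .$$
Thus $-\Delta E=\varepsilon E$, where
$$\varepsilon=1+\frac{2Lm+16g\sin2x_3}{m}-\frac{6|\nabla m|^2}{m^2}.$$

We have $Lm=2g'^2+2gg''+24\rho^2$ and $|\nabla m|^2=4g^2g'^2+16\rho^6$. Also $m^{1/2}$ is comparable to $N+|x_3|+\rho^2$. So $\varepsilon$ is smooth, and
$$|\partial^\beta(\varepsilon-1)|\le C_\beta(N+|x_3|+\rho^2)^{-1},$$
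with $C_\beta$ independent of $N$. The right side is in $L^s(\mathbb R^3)$ for every $s>2$. For large $N$ we have $\varepsilon\ge\frac12$. Condition (H2) holds because $\nabla\varepsilon\in L^5$.

Put $\mu=1$ and $H=i\operatorname{curl}E$. Then $u=(E,H)\neq0$ satisfies $Mu=\gamma u$. Moreover $|u|\lesssim(N+|x_3|+\rho^2)^{-7/2}$, so $u\in L^1\cap L^\infty$ and $1\in\mathcal E$.

The field $f=\gamma u$ is divergence-free and lies in every $L^r$. Yet $\mathcal R(\zeta)f=(1-\zeta)^{-1}u$ is unbounded as $\zeta\to1$. ∎

## References

[CM] L. Cossetti, R. Mandel, *A limiting absorption principle for Helmholtz systems and time-harmonic isotropic Maxwell's equations*, J. Funct. Anal. 281 (2021); arXiv:2009.05087.

[D] M. N. Demchenko, *Nonunique continuation for the Maxwell system*, J. Math. Sci. 185 (2012), 554–566.

[DF] G. Di Fazio, *$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients*, Boll. Un. Mat. Ital. A (7) 10 (1996), 409–420.

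[DS] P. D'Ancona, R. Schnaubelt, *Global Strichartz estimates for an inhomogeneous Maxwell system*, arXiv:2106.16164.

[FS] R. L. Frank, B. Simon, *Eigenvalue bounds for Schrödinger operators with complex potentials. II*, J. Spectr. Theory 7 (2017), 633–658.

[G] S. Gutiérrez, *Non trivial $L^q$ solutions to the Ginzburg–Landau equation*, Math. Ann. 328 (2004), 1–25.

[GS] M. Goldberg, W. Schlag, *A limiting absorption principle for the three-dimensional Schrödinger equation with $L^p$ potentials*, Int. Math. Res. Not. 2004, 4049–4071.

[IJ] A. D. Ionescu, D. Jerison, *On the absence of positive eigenvalues of Schrödinger operators with rough potentials*, Geom. Funct. Anal. 13 (2003), 1029–1081.

[J] C. Jeznach, *Elliptic unique continuation below the Lipschitz threshold*, arXiv:2507.23614.

[JKL] E. Jeong, Y. Kwon, S. Lee, *Carleman estimates and boundedness of associated multiplier operators*, arXiv:1803.03040.

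[KRS] C. E. Kenig, A. Ruiz, C. D. Sogge, *Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators*, Duke Math. J. 55 (1987), 329–347.

[KT] H. Koch, D. Tataru, *Carleman estimates and absence of embedded eigenvalues*, Comm. Math. Phys. 267 (2006), 419–449.

[MS] R. Mandel, R. Schippa, *Time-harmonic solutions for Maxwell's equations in anisotropic media and Bochner–Riesz estimates with negative index for non-elliptic surfaces*, Ann. Henri Poincaré 23 (2022).

[P] D. Pauly, *Low frequency asymptotics for time-harmonic generalized Maxwell's equations in nonsmooth exterior domains*, Adv. Math. Sci. Appl. 16 (2006).

[PWW] R. Picard, N. Weck, K.-J. Witsch, *Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles*, Analysis 21 (2001), 231–263.

[S] R. Schippa, *Resolvent estimates for time-harmonic Maxwell's equations in the partially anisotropic case*, arXiv:2103.16951.

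[W] T. H. Wolff, *A property of measures in $\mathbb R^N$ and an application to unique continuation*, Geom. Funct. Anal. 2 (1992), 225–284.

[X] *Boundary measurements and unique continuation for scalar Hölder conductivities*, preprint, arXiv:2612.10207.
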